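\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cC}{\mathcal C}
\newcommand{\Spin}{\operatorname{Spin}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{addendum}[theorem]{Addendum}
\theoremstyle{definition}
\newtheorem{conj}[theorem]{Gromov-Lawson Conjecture}
\newtheorem{cond}[theorem]{Cohomological condition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\makeatletter\let\c@equation\c@theorem\makeatother

\begin{document}

\title[Torsion free counterexamples]{A simple construction of torsion
free counterexamples to the Gromov-Lawson conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dwyer, Schick and Stolz found closed spin manifolds with torsion free
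fundamental group $\pi$ which represent zero in $KO_n(B\pi)$ and yet
carry no metric of positive scalar curvature. We give a short proof of
their theorem which needs neither spectral sequences nor
asphericalization. The group $\pi$ is the fundamental group of an
explicit iterated torus bundle, and the counterexample is, up to
surgery, the zero set of a section of a flat vector bundle over it. The
same zero set argument recovers their negatively curved examples.
\end{abstract}

\maketitle

\section{Introduction}

A closed spin manifold $M$ of dimension $n$ has a fundamental class
$[M]_{KO}$ in periodic real $K$-homology. Sending $(M,f)$ to
$f_*[M]_{KO}$ defines a homomorphism $\Omega_n^{spin}(X)\to KO_n(X)$,
which is called $p\circ D$ in \cite{DSS}. The following conjecture goes
back to \cite{GL}.

\begin{conj}\label{conj}
A closed connected spin manifold $M$ of dimension $n\ge5$, with
fundamental group $\pi$ and classifying map $u\colon M\to B\pi$, carries
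a metric of positive scalar curvature if and only if $u_*[M]_{KO}=0$ in
$KO_n(B\pi)$.
\end{conj}

The Gromov-Lawson-Rosenberg Conjecture uses instead the image of
$u_*[M]_{KO}$ in $KO_n(C^*_r\pi)$. A counterexample to the `if' part of
\ref{conj} therefore refutes both conjectures.

Stolz \cite{St} proved the conjectures for simply connected manifolds.
Schick \cite{Sch} disproved the second one for $\pi=\Z^4\times\Z/3$, and
Joachim and Schick \cite{JS} disproved the `if' part of the first one
for $\pi=\Z^3\times(\Z/3)^2$. Dwyer, Schick and Stolz \cite{DSS} then
showed that excluding torsion does not help. The purpose of this note is
to give a simpler proof of their result.

\begin{theorem}\label{main}
For each $n$ with $5\le n\le8$ there is a closed connected spin
$n$-manifold $M$ with finitely presented torsion free fundamental group
$\pi$, such that $u_*[M]_{KO}=0$ in $KO_n(B\pi)$ and $M$ has no metric
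of positive scalar curvature. One can take $\pi$ to have a two-step
nilpotent subgroup of index $3$.
\end{theorem}

The last sentence is a by-product of our construction and is not in
\cite{DSS}. We also recover the geometric refinement proved there. Let
$\cC_0$ consist of the trivial group, let $\cC_m$ consist of the groups
acting on a tree with all stabilizers in $\cC_{m-1}$, and put
$\cC=\bigcup_m\cC_m$.

\begin{addendum}\label{add}
Instead of being virtually nilpotent, the group $\pi$ in Theorem
\ref{main} can be required to have either one of the following
properties.
\begin{enumerate}
\item It lies in $\cC$ and is the fundamental group of a closed manifold
which is a locally CAT$(0)$ cubical complex.
\item It is the fundamental group of a closed manifold with a locally
CAT$(-1)$ metric.
\end{enumerate}
\end{addendum}

There are three things to do: rule out positive scalar curvature, show
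that the $KO$-class vanishes, and arrange for $\pi$ to be torsion free.
For the first we use minimal hypersurfaces, exactly as in
\cite{Sch,JS,DSS}. The simplification lies in the other two.

In \cite{DSS} the vanishing is obtained by comparing the
Atiyah-Hirzebruch spectral sequences of spin bordism and $KO$, after
identifying a differential with the help of the mod $3$ cohomology of
the spectrum $ko$. In \cite{JS} it is deduced from the computation of
the $K$-homology of classifying spaces of finite groups \cite{Gr}. Here
it comes from the fact that two representations of $(\Z/3)^2$ have the
same character.

Both earlier arguments start from a group with torsion. To remove it,
\cite{DSS} uses the theorem of Baumslag, Dyer and Heller \cite{BDH} that
every finite connected complex has the homology of a finite aspherical
one. (This theorem could also be applied to the example of \cite{JS}.)
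Here we write down $B\pi$ directly, as an iterated torus bundle. Apart
from the theorem of Schoen and Yau, our proof of Theorem \ref{main}
uses only the spinor description of the Thom class \cite{ABS} and
textbook topology. For the Addendum we quote the same hyperbolization
theorems as \cite{DSS}.

Several ingredients are borrowed. The group $(\Z/3)^2$ is taken from
\cite{JS,DSS}. The class of degree $8$ in \eqref{eq:cond} occurs in
\cite[\S4]{DSS} as the value of a Steenrod operation, and its
factorization into Bocksteins is familiar from Serre's work \cite{Se}.
Lemma \ref{spinors} is the real form of a classical remark: the
$K$-theory Euler class of a complex representation has character
$\det(1-g)$, so it vanishes if every $g$ fixes a non-zero vector. What
appears to be new is the use of this Euler class for the present
problem, together with the $7$-manifold of Section \ref{sec:example}.

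\section{Outline of the proof}

All manifolds are smooth. We write
$\delta\colon H^1(-;\Z/3)\to H^2(-;\Z)$ for the integral Bockstein and
$\beta$ for its reduction mod $3$. Integral classes are tacitly reduced
when they are multiplied with mod $3$ classes.

The geometric input is the following theorem of Schoen and Yau
\cite{SY}. For this formulation see \cite[Cor.~1.5]{Sch}, and for the
case $n=8$, which relies on \cite{Sm}, see \cite[\S4]{JS}.

\begin{theorem}\label{SY}
Let $M$ be a closed oriented $n$-manifold of positive scalar curvature,
$3\le n\le8$, and let $\alpha\in H^1(M;\Z)$. Then
$\alpha\cap[M]=j_*[H]$ for some map $j\colon H\to M$ from a closed
oriented $(n-1)$-manifold of positive scalar curvature (possibly empty
or disconnected).
\end{theorem}

\begin{cor}[cf.\ \cite{Sch}]\label{obstruction}
For such a manifold $M$ and all classes
$\alpha_1,\dots,\alpha_{n-2}\in H^1(M;\Z)$ and $x,y\in H^1(M;\Z/3)$ we
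have
\[
\langle\alpha_1\cdots\alpha_{n-2}\,xy,[M]\rangle=0.
\]
\end{cor}

\begin{proof}
After $n-2$ applications of Theorem \ref{SY}, this number becomes, up to
sign, the value of $xy$ on a closed oriented surface of positive
curvature. By Gauss-Bonnet the surface is a union of spheres, so $x$
pulls back to zero.
\end{proof}

The fundamental group will be adjusted by the usual surgeries.

\begin{lem}\label{surgery}
If $\pi$ is finitely presented and $n\ge5$, then each element of
$\Omega_n^{spin}(B\pi)$ has a representative $(M,u)$ with $M$ connected
and $u_*\colon\pi_1M\to\pi$ an isomorphism.
\end{lem}

\begin{proof}
Take the connected sum of the components of any representative and of
one copy of $\partial(S^1\times D^n)$ for each generator of $\pi$. This
makes $u_*$ surjective. Since $\pi$ is finitely presented, the kernel is
normally generated by finitely many disjoint embedded circles. Do
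surgery on these, using the framings for which the spin structure
extends over the trace.
\end{proof}

We shall cut our $n$-manifolds out of manifolds of dimension $n+8$ with
the following property.

\begin{cond}\label{cond}
$W$ is a closed connected oriented manifold of dimension $n+8$, and
there are classes $\alpha_1,\dots,\alpha_{n-2}\in H^1(W;\Z)$ and
$x,y\in H^1(W;\Z/3)$ such that
\begin{equation}\label{eq:cond}
\bigl\langle\alpha_1\cdots\alpha_{n-2}\,xy\,
\bigl((\beta x)^3\beta y-\beta x(\beta y)^3\bigr),[W]\bigr\rangle\ne0.
\end{equation}
\end{cond}

The next two statements are proved in Sections \ref{sec:euler} and
\ref{sec:example}, respectively.

\begin{theorem}\label{criterion}
Let $W$ satisfy Condition \ref{cond} with $5\le n\le8$, and let
$\pi=\pi_1W$. Then there is a closed connected spin $n$-manifold $M$
with fundamental group $\pi$ and $u_*[M]_{KO}=0$ which has no metric of
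positive scalar curvature.
\end{theorem}

\begin{prop}\label{example}
For every $n\ge2$, Condition \ref{cond} is satisfied by an aspherical
spin manifold $W$ whose fundamental group has a two-step nilpotent
subgroup of index $3$.
\end{prop}

Together they prove Theorem \ref{main}, because the fundamental group of
a closed aspherical manifold is finitely presented and torsion free.

\section{An Euler class argument}\label{sec:euler}

We begin by recalling two standard facts. Let $\xi$ be a spin vector
bundle of rank $8$ over a closed spin manifold $Y$. Its Euler classes
$e(\xi)\in H^8(Y;\Z)$ and $e_{KO}(\xi)\in KO^8(Y)$ are the restrictions
of the Thom classes to the zero section. The zero set
$i\colon Z\hookrightarrow Y$ of a transverse section has normal bundle
$i^*\xi$ and so inherits a spin structure. The first fact is that it is
Poincar\'e dual to the Euler class in both theories:
\begin{equation}\label{eq:dual}
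i_*[Z]=e(\xi)\cap[Y],\qquad i_*[Z]_{KO}=e_{KO}(\xi)\cap[Y]_{KO}.
\end{equation}
Indeed, the section pulls the Thom class back to the class dual to $Z$,
and it is homotopic to the zero section.

The second fact is that the $KO$-Thom class is the difference class of
the two real half-spinor bundles $S^\pm(\xi)$, identified away from the
zero section by Clifford multiplication \cite{ABS}. Hence, under the
periodicity isomorphism $KO^8(Y)\cong KO^0(Y)$ and up to a sign
convention,
\begin{equation}\label{eq:spinors}
e_{KO}(\xi)=[S^+(\xi)]-[S^-(\xi)].
\end{equation}

Now let $\omega=e^{2\pi i/3}$, and let $G=(\Z/3)^2$ act on $V=\C^4$ by
\[
(a,b)\longmapsto
\operatorname{diag}(\omega^a,\omega^b,\omega^{a+b},\omega^{a-b}).
\]
Since $G$ has odd order, this homomorphism $G\to SO(8)$ lifts to
$\Spin(8)$. Thus $G$ acts on the real half-spin representations $S^+$
and $S^-$.

\begin{lem}\label{spinors}
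$S^+$ and $S^-$ are isomorphic representations of $G$.
\end{lem}

\begin{proof}
Let $g=(a,b)\in G$. One of $a$, $b$, $a+b$, $a-b$ is zero in $\Z/3$, so
$g$ fixes a unit vector $v\in V$. Clifford multiplication by $v$ is an
isomorphism $S^+\to S^-$ which commutes with $g$. So the two characters
agree at every $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Choose a closed spin manifold $Y$ and a map $f\colon Y\to W$ of degree
$d$ prime to $3$. If $W$ is spin, which is the only case needed for
Theorem \ref{main}, take the identity. In general we can take $d$ to be
a power of $2$, because $\Omega_*^{spin}(W)\to\Omega_*^{SO}(W)$ is an
isomorphism after inverting $2$ (see \cite[Ch.~XI]{Sto}).

The pair $(x,y)\in H^1(W;G)$ classifies a principal $G$-bundle $P\to W$.
The bundle $P\times_GV$ is a sum of four complex line bundles, and its
Euler class mod $3$ is the product of their first Chern classes,
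\[
\beta x\,\beta y\,(\beta x+\beta y)(\beta x-\beta y)
=(\beta x)^3\beta y-\beta x(\beta y)^3.
\]
The lift $G\to\Spin(8)$ gives $\xi=f^*(P\times_GV)$ a spin structure
with $S^\pm(\xi)=f^*(P\times_GS^\pm)$. So $e_{KO}(\xi)=0$ by
\eqref{eq:spinors} and Lemma \ref{spinors}.

Let $Z\subset Y$ be the zero set of a transverse section of $\xi$. It is
a closed spin $n$-manifold. Let $h$ be the composition
$Z\hookrightarrow Y\to W\to B\pi$. We may regard $\alpha_i$, $x$, $y$ as
classes on $B\pi$, since they have degree one. By \eqref{eq:dual},
\[
h_*[Z]_{KO}=0\qquad\text{and}\qquad
\langle\alpha_1\cdots\alpha_{n-2}\,xy,h_*[Z]\rangle\ne0,
\]
the latter number being $d$ times the one in \eqref{eq:cond}. Both
statements depend only on $[Z,h]\in\Omega_n^{spin}(B\pi)$, so they also
hold for the representative $(M,u)$ supplied by Lemma \ref{surgery}. By
Corollary \ref{obstruction}, $M$ has no metric of positive scalar
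curvature.
\end{proof}

\section{Construction of torus bundles satisfying Condition
\ref{cond}}\label{sec:example}

Let $C=\{1,\omega,\omega^2\}$. On the lens space $L^{2k+1}=S^{2k+1}/C$,
the class $x\in H^1(L^{2k+1};\Z/3)$ of the universal covering satisfies
$x(\beta x)^k\ne0$. So $L^7\times L^3\times T^{n-2}$ satisfies Condition
\ref{cond}, and all we need are aspherical substitutes for the lens
spaces.

\begin{lem}\label{lens}
For $k=1,2,3$ there is a closed connected aspherical spin manifold $B_k$
of dimension $2k+1$ and a class $x_k\in H^1(B_k;\Z/3)$ with
\[
\langle x_k(\beta x_k)^k,[B_k]\rangle\ne0.
\]
\end{lem}

\begin{proof}
Let $k\le2$. The sum of the orientation classes of the factors of
$(T^2)^k$ is classified by a map $(T^2)^k\to\CP^k$ of degree $k!$. Let
$B_k$ be the pullback along this map of the principal circle bundle
$L^{2k+1}\to\CP^k$. As a principal circle bundle over a torus, $B_k$ is
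aspherical and parallelizable. The map $B_k\to L^{2k+1}$ has degree
$k!$, which is prime to $3$, so we can take for $x_k$ the pullback of
$x$.

For $k=3$ this degree would be divisible by $3$, so we build $B_3$ as a
torus bundle over $B_2$ instead. Let $\widetilde B_2\to B_2$ be the
covering pulled back from $S^5\to L^5$, and let $C$ act on the torus
$E=\C/\Z[\omega]$ by multiplication. Put
\[
B_3=(\widetilde B_2\times E)/C,\qquad
\lambda=(\widetilde B_2\times\C)/C,\qquad
c=c_1(\lambda)\in H^2(B_2;\Z).
\]
Changing the sign of $x_2$ if necessary, we have $c=\delta x_2$. In
particular $3c=0$, and so $w_2(\lambda)=0$. The manifold $B_3$ is
aspherical, and it is spin because its tangent bundle is the pullback of
$TB_2\oplus\lambda$.

The distinct points $p_+=0$ and $p_-=1/(1-\omega)$ of $E$ are fixed by
$C$. They define disjoint sections $s_\pm\colon B_2\to B_3$, both with
normal bundle $\lambda$. Let $z_\pm\in H^2(B_3;\Z)$ be their Poincar\'e
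duals, and put $z=z_+-z_-$. Then
\[
s_+^*z=c,\qquad s_-^*z=-c.
\]
Consider the projection of $B_3$ to the connected oriented surface
$E/C$. The preimage of the point $[p_\pm]$ is $s_\pm(B_2)$, and in the
normal direction the projection has the form $t\mapsto t^3$. The
orientation class of $E/C$ therefore pulls back both to $3z_+$ and to
$3z_-$. Hence $3z=0$, and we can choose $x_3\in H^1(B_3;\Z/3)$ with
$\delta x_3=z$.

The classes $s_\pm^*x_3$ and $\pm x_2$ have the same integral Bockstein
$\pm c$, so they differ by the reduction of a class
$a_\pm\in H^1(B_2;\Z)$. The product $a_\pm c^2$ is a torsion element of
$H^5(B_2;\Z)\cong\Z$ and thus vanishes. Consequently
\begin{align*}
\langle x_3(\beta x_3)^3,[B_3]\rangle
&=\langle x_3z^2(z_+-z_-),[B_3]\rangle\\
&=\langle(s_+^*x_3)\,c^2,[B_2]\rangle
  -\langle(s_-^*x_3)\,c^2,[B_2]\rangle\\
&=2\,\langle x_2(\beta x_2)^2,[B_2]\rangle\ne0.\qedhere
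\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition \ref{example}]
Take the aspherical spin manifold
\[
W=B_3\times B_1\times T^{n-2}.
\]
Let $x$ and $y$ be the pullbacks of $x_3$ and $x_1$, and let the
$\alpha_i$ come from the circle factors of $T^{n-2}$. Since
$\dim B_1=3$, we have $(\beta y)^3=0$. So the number in \eqref{eq:cond}
is
\[
\pm\langle x_3(\beta x_3)^3,[B_3]\rangle\,
\langle x_1\beta x_1,[B_1]\rangle\ne0.
\]
The threefold covering $\widetilde B_2\times E\times B_1\times T^{n-2}$
of $W$ is a product of tori and principal circle bundles over tori, so
its fundamental group is two-step nilpotent.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Hyperbolization procedures}\label{sec:hyp}

Condition \ref{cond} is inherited along maps of degree prime to $3$.
Following the idea of \cite[\S5]{DSS}, we can therefore obtain the
Addendum by hyperbolizing. A \emph{folding} of a cubical complex is a
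cubical map to $[0,1]^m$ which is injective on each cube.

\begin{theorem}[Gromov, Davis-Januszkiewicz, Charney-Davis]\label{hyp}
For every closed oriented smooth $m$-manifold $W$ there are closed
oriented smooth $m$-manifolds $W'$ and $W''$, each with a map of degree
one to $W$, such that
\begin{enumerate}
\item $W'$ is homeomorphic to a locally CAT$(0)$ cubical complex which
has a folding to $[0,1]^m$;
\item $W''$ has a locally CAT$(-1)$ metric.
\end{enumerate}
\end{theorem}

Here $W'$ is Gromov's hyperbolization of a smooth triangulation of $W$
\cite[\S1 and \S4c]{DJ}; for the folding see also \cite[Prop.~2.7]{LR}.
The manifold $W''$ is the strict hyperbolization \cite[Thm.~7.6]{CD},
whose properties are also summarized in \cite{Be}.

The next lemma is the well-known splitting of a foldable complex as a
graph of spaces, cf.\ \cite[\S2.2]{Xi}.

\begin{lem}\label{fold}
If a finite connected locally CAT$(0)$ cubical complex $X$ has a folding
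to $[0,1]^m$, then $\pi_1X\in\cC_m$.
\end{lem}

\begin{proof}
If $m=0$, then $X$ is a point. Otherwise let $X_t\subset X$ be the set
where the last coordinate of the folding equals $t$. Then $X$ is the
double mapping cylinder of $X_0\leftarrow X_{1/2}\to X_1$, and each of
these three complexes has a folding to $[0,1]^{m-1}$. They are locally
convex in $X$, since $X_{1/2}$ is a disjoint union of embedded
hyperplanes and the vertex links of $X_0$ and $X_1$ are full
subcomplexes of those of $X$. So their components are locally CAT$(0)$
and $\pi_1$-injective \cite[II.4.14]{BH}. The fundamental groups of
these components are the stabilizers of the action of $\pi_1X$ on the
Bass-Serre tree, and they lie in $\cC_{m-1}$ by induction.
\end{proof}

\begin{proof}[Proof of Addendum \ref{add}]
Apply Theorem \ref{hyp} to any $W$ satisfying Condition \ref{cond}, for
example $L^7\times L^3\times T^{n-2}$. Each of $W'$ and $W''$ has a
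component which maps to $W$ with degree prime to $3$. Pulling back
$\alpha_i$, $x$ and $y$ shows that this component satisfies Condition
\ref{cond}, so Theorem \ref{criterion} applies to its fundamental group.
That group is torsion free, since the component is aspherical by the
Cartan-Hadamard theorem. In the case of $W'$ it lies in $\cC$ by Lemma
\ref{fold}.
\end{proof}

\begin{rem}
Ontaneda \cite{On} showed that every closed oriented manifold receives a
map of degree one from a closed Riemannian manifold of negative
sectional curvature. With this in place of Theorem \ref{hyp}, the metric
in part (2) of the Addendum can be taken to be Riemannian.

The bound $n\le8$ entered only through Corollary \ref{obstruction}. The
main theorem of the recent preprint \cite{Ji} implies that corollary in
all dimensions. Granting it, the proofs above give Theorem \ref{main}
and its Addendum for every $n\ge5$.
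\end{rem}

\end{document}
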